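\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\tr}{\mathrm{tr}}

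\title[Local systems of Lusztig varieties and GKM-Theory]{A counterexample to the Abreu--Nigro conjecture on local systems of Lusztig varieties via GKM-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro conjectured that the local systems which arise when a Lusztig variety is projected to a partial flag variety come from permutation representations. We disprove this conjecture by computing one such local system on a moment graph, as the image of an Euler class. The conjecture fails for a Coxeter element of $\fS_7$. More generally, it fails for every parabolic type with an inner block of size at least five, or with two outer blocks of size at least six. This includes the Grassmannians $\Gr(k,n)$ with $6\leq k\leq n-6$.
\end{abstract}

\maketitle

\section*{Introduction}
A symmetric group can act on the cohomology of a variety without acting on the variety itself. An important instance is the Lusztig variety of a permutation $w\in\fS_n$ and a regular semisimple matrix. Its intersection cohomology is a graded $\fS_n$-module, whose multiplicities are the character values of the Hecke algebra at the Kazhdan--Lusztig element of $w$ (see \cite{Lusztig1986, ANupdate}). Haiman conjectured that this module is a sum of Young permutation modules \cite{Haiman}. For codominant $w$ one obtains Hessenberg varieties with Tymoczko's action \cite{Tymoczko, BrosnanChow}. In that case the ungraded statement is Hikita's theorem \cite{Hikita}, and the graded one is the subject of the preprint \cite{OpenAI}. For arbitrary $w$, McNulty has proven the conjecture for the coefficients of hook shape \cite{McNultyHook} and verified it for $n\leq 10$ \cite{McNultyTen}.

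Our starting point is the approach of Abreu and Nigro \cite{AN}. They project the Lusztig variety to the partial flag variety of type $J$ and apply the decomposition theorem. This produces local systems $L^J_{z,w}$, and they show that each of them comes from a representation of a product of symmetric groups. The first conjecture in the introduction of \cite{AN} predicts a positive answer to the following question:
\begin{center}
\emph{Is every $L^J_{z,w}$ induced by a permutation representation?}
\end{center}
If the partial flag variety is a point, this is the permutation property predicted by Haiman. It is observed in \cite{AN} that the global cohomology of a single summand need not be a sum of Young permutation modules. In that example, however, the local system is induced by a regular representation, so the question was left open.

In this paper we show that the answer is negative. Take $w=2345671$, and remember only the line and the hyperplane of a flag in $\C^7$. The local system on the stable flags is then induced by a graded $\fS_5$-module with Frobenius characteristic
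\[
q^2h_5+q^3\,(h_5-h_{(4,1)}+2h_{(3,2)})+q^4h_5 .
\]
This is not a permutation representation, even if we forget the grading and allow arbitrary stabilisers (Corollary~\ref{cor:seven}). The failure is not sporadic. If $J$ has block sizes $(\mu_1,\dots,\mu_r)$ with $r\geq2$, then the conjecture can hold for $J$ only if $\mu_2,\dots,\mu_{r-1}\leq 4$ and $\min(\mu_1,\mu_r)\leq 5$ (Theorem~\ref{thm:main}).

We follow the strategy which Lanini and P\"utz \cite{LP} apply to quiver Grassmannians, and which goes back to Tymoczko \cite{Tymoczko}. Permutations which normalise the torus act on the moment graph, and the resulting representation is read off from classes supported on small subgraphs. To reach the local systems, we combine this with the description of the decomposition theorem by intersection forms, due to de Cataldo and Migliorini \cite{dCM} (see also \cite[\S3]{JMW}). For every codominant $w$ and every $J$, this identifies $L^J_{e,w}$ with the image of an invariant Euler class in a ring defined by a moment graph (Theorem~\ref{thm:EulerImage}). We then locate one particular image inside many Lusztig varieties, including singular ones.

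We do not decide Haiman's conjecture, which is known to hold for $n=7$. Nor do we decide the second conjecture of \cite{AN}, which concerns only the block sizes $(1,\dots,1,k)$. Our theorem shows that an argument along the lines of \cite{AN} has to use the special shape of these types.

\subsection*{Structure of the paper}
Section~\ref{sec:Lusztig} fixes the notation for Lusztig varieties and states the conjecture. In Section~\ref{sec:GKM} we recall the permutation action on moment graphs and its relation to monodromy. Section~\ref{sec:Euler} expresses the local systems through Euler classes. The central computation is carried out in Section~\ref{sec:fourfold}. In Section~\ref{sec:counter} we derive the counterexamples for general $J$.

\section{Generalities on Lusztig Varieties}\label{sec:Lusztig}
All varieties are complex, and cohomology has complex coefficients. Let $G=\GL_n(\C)$, let $B$ be the group of upper triangular matrices in $G$, and let $E_i=\langle e_1,\dots,e_i\rangle$. We identify $w\in\fS_n$ with the matrix $e_j\mapsto e_{w(j)}$. The variety of complete flags $F=(F_i)$ in $\C^n$ is denoted by $\cB$. It carries the line bundles $\cL_i=F_i/F_{i-1}$.

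\begin{defn}
A \textbf{matrix of} $(X,F)\in G\times\cB$ is the matrix of $X$ in a basis adapted to $F$. If $\Omega\subseteq G$ is locally closed and stable under conjugation by $B$, we write $\cY(\Omega)$ for the variety of pairs whose matrices lie in $\Omega$. The \textbf{Lusztig variety} of $w$ is $\cY_w=\cY(\overline{BwB})$.
\end{defn}

\begin{rem}
We have $\cY(\Omega)\cong G\times_B\Omega$. Hence irreducibility, smoothness, codimension and transversality can all be checked on matrices.
\end{rem}

\begin{ex}\label{ex:Hess}
A \textbf{Hessenberg function} is a weakly increasing map $h:[n]\to[n]$ with $h(i)\geq i$, where $[n]=\{1,\dots,n\}$. The set
\[
\Omega_h=\{g\in G\mid gE_i\subseteq E_{h(i)}\text{ for all }i\}
\]
is open in a linear space. It equals $\overline{Bw_hB}$ for a unique permutation $w_h$, and these permutations are called \textbf{codominant}. The fibre of $\cY_{w_h}$ over $X$ is the Hessenberg variety $\Hess(X,h)$. For $h(i)=\min(i+1,n)$ we get $w_h=23\cdots n1$, and we denote the fibre by $\Perm(X)$.
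\end{ex}

\subsection{Local Systems on Partial Flag Varieties}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a composition of $n$, and set $d_k=\mu_1+\dots+\mu_k$. It divides $[n]$ into $r$ consecutive \textbf{blocks}. Let $J$ be the set of simple transpositions in $\fS_\mu=\fS_{\mu_1}\times\dots\times\fS_{\mu_r}$. Let $\cB_\mu$ be the variety of partial flags $V_\bullet=(V_1\subset\dots\subset V_{r-1})$ with $\dim V_k=d_k$. Forgetting subspaces gives a projective morphism
\[
f:\cY_w\to G\times\cB_\mu .
\]
We normalise intersection complexes so that they are generically concentrated in degree zero. By the decomposition theorem \cite{BBD},
\begin{equation}\label{eqn:decomposition}
Rf_*\IC_{\cY_w}\cong\bigoplus_{S}\bigoplus_j \IC(S,L^j_S)[-j].
\end{equation}
Here $S$ runs over irreducible closed subvarieties, and $L^j_S$ is a local system on a smooth dense open subset of $S$. We put $L_S=\bigoplus_jL^j_S$.

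By \cite{Lusztig2004} and \cite[\S1]{AN}, each support $S$ is a parabolic Lusztig variety $\cY_{z,J}$, indexed by a minimal coset representative $z$. The local system $L^J_{z,w}:=L_S$ is induced by a representation of a product of symmetric groups, through a homomorphism from the fundamental group. For $z=e$ the support consists of the pairs $(X,V_\bullet)$ with $V_\bullet$ stable under $X$. The group is then $\fS_\mu$, and the homomorphism records how a loop permutes the eigenvalues of $X$.

\begin{conj}\label{conj:AN}$($Abreu--Nigro \cite[\S1]{AN}$)$
For all $w$, $J$ and $z$, the local system $L^J_{z,w}$ is induced by a permutation representation.
\end{conj}

\begin{defn}
A local system on a smooth irreducible variety is of \textbf{permutation type} if its monodromy group permutes some basis of a stalk.
\end{defn}

Passing to a dense Zariski open subset does not change the monodromy group. Thus Conjecture~\ref{conj:AN}, whether it is read with or without the grading, implies that every $L_S$ is of permutation type. We will contradict the following consequence.

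\begin{lem}\label{lem:trace}
If $L$ is of permutation type, then $\tr(\delta\mid L)\leq\tr(\delta^2\mid L)$ for every loop $\delta$.
\end{lem}
\begin{proof}
The two traces count the basis vectors fixed by $\delta$ and by $\delta^2$.
\end{proof}

\section{GKM-Theory}\label{sec:GKM}
In this section $h$ is a Hessenberg function on $[m]$ and $T\subset\GL_m(\C)$ is the diagonal torus. We write $R=H^\bullet_T(\mathrm{pt})=\C[t_1,\dots,t_m]$, where $t_i$ is the weight of $e_i$.

\subsection{Moment Graphs of Hessenberg Varieties}
Let $X\in T$ have distinct eigenvalues. By \cite{DPS}, the variety $\Hess(X,h)$ is smooth and projective, and it has no odd cohomology. Its $T$-fixed points are the coordinate flags, indexed by $u\in\fS_m$. The tangent weights at $u$ are $t_{u(j)}-t_{u(i)}$ for $i<j\leq h(i)$.

\begin{thm}\label{thm:GKM}$($\cite{GKM, Tymoczko}$)$
Restriction to the fixed points identifies $H_T^\bullet(\Hess(X,h))$ with
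\[
\widetilde H_h=\Big\{(a_u)\in\bigoplus_{u\in\fS_m}R\ \Big|\ a_u-a_{u\cdot(i,j)}\in(t_{u(j)}-t_{u(i)})R\ \text{ for }i<j\leq h(i)\Big\}.
\]
The ordinary cohomology is $H_h=\widetilde H_h/(t_1,\dots,t_m)\widetilde H_h$.
\end{thm}

The class $x_i=c_1^T(\cL_i)$ is given by $(x_i)_u=t_{u(i)}$. Integration is given by the localisation formula
\begin{equation}\label{eqn:integral}
\int a=\sum_{u\in\fS_m}\frac{a_u}{\prod_{i<j\leq h(i)}(t_{u(j)}-t_{u(i)})}.
\end{equation}

\subsection{Permutation Action and Monodromy}
\begin{defn}
The \textbf{permutation action} of $\fS_m$ on $\widetilde H_h$, and hence on $H_h$, is
\begin{equation}\label{eqn:action}
(\sigma\cdot a)_u=\sigma(a_{\sigma^{-1}u}),\qquad\text{where }\sigma(t_i)=t_{\sigma(i)}.
\end{equation}
\end{defn}

This is an action by ring automorphisms. It fixes every $x_i$, and by \eqref{eqn:integral} it preserves the integral on $H_h$. The next statement is known from \cite{BrosnanChow}. We include the argument, which is the one used in \cite[\S4.2]{LP} for quiver Grassmannians.

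\begin{prop}\label{prop:monodromy}
Let $M$ be an automorphism of a vector bundle of rank $m$ over a variety $Z$, with distinct eigenvalues at every point. Suppose that a loop in $Z$ permutes the eigenvalues by $\sigma\in\fS_m$. Then its monodromy on $H^\bullet(\Hess(M,h))\cong H_h$ is given by the permutation action of $\sigma$, up to the convention which exchanges $\sigma$ and $\sigma^{-1}$.
\end{prop}
\begin{proof}
A complex vector bundle on a circle is trivial. So it is enough to treat the family over all regular semisimple matrices, which is smooth and projective. Its base has the $\fS_m$-covering $(\GL_m(\C)/T)\times T^{\mathrm{rs}}$, where $T^{\mathrm{rs}}$ is the regular part of $T$, and the first factor is simply connected.

Over $T^{\mathrm{rs}}$ the torus acts on the fibres, with fixed points independent of $X$. By Theorem~\ref{thm:GKM}, the equivariant cohomology of the fibres is the constant local system $\widetilde H_h$. Hence the monodromy is given by the deck transformations. The one attached to $\sigma$ is the isomorphism $\Hess(X,h)\to\Hess(\sigma X\sigma^{-1},h)$ defined by the permutation matrix. This matrix normalises $T$ and sends the fixed point $u$ to $\sigma u$, so it induces \eqref{eqn:action}.
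\end{proof}

\section{Local Systems and Euler Classes}\label{sec:Euler}
We now return to the map $f$. The following lemma is the description of multiplicities by intersection forms from \cite{dCM, JMW}, in the case where the preimage of a support is smooth.

\begin{lem}\label{lem:Euler}
Let $W\subseteq\cY_w$ be a smooth irreducible locally closed subvariety of codimension $c$, contained in the smooth locus of $\cY_w$. Assume that $W=f^{-1}(f(W))$, and let $S$ be the closure of $f(W)$. Then over a dense open subset $Z$ of $S$ we have
\[
L^j_S\cong\mathrm{Im}\big(\mathrm{eu}:R^{j-2c}\pi_*\C\to R^j\pi_*\C\big).
\]
Here $\pi:f^{-1}(Z)\to Z$ is the restriction of $f$, and $\mathrm{eu}$ is the cup product with the Euler class of the normal bundle of $W$.
\end{lem}
\begin{proof}
Choose a smooth dense open subset $Z\subseteq S$ contained in $f(W)$. After removing $S\setminus Z$ from the base, the inclusion $i$ of $Z$ is closed. Put $K=Rf_*\IC_{\cY_w}$, and consider the natural map $\theta:i^!K\to i^*K$. Near $W$ the intersection complex is the constant sheaf. Proper base change therefore gives
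\[
i^!K=R\pi_*\C[-2c],\qquad i^*K=R\pi_*\C,
\]
and $\theta$ is the cup product with the Euler class.

On the other hand, $\theta$ respects the decomposition \eqref{eqn:decomposition}. Let $P$ be a simple perverse sheaf of which some shift is a summand of $K$, and shrink $Z$ as needed. If the support of $P$ does not contain $S$, then $i^!P=i^*P=0$. If the support strictly contains $S$, then $i^*P$ lives in degrees less than $-\dim Z$ and $i^!P$ lives in degrees greater than $-\dim Z$. In both cases $\theta$ induces zero on cohomology sheaves. If the support equals $S$, then $\theta$ is an isomorphism. Hence the image of $\theta$ on the $j$-th cohomology sheaf is $L^j_S$.
\end{proof}

Let $h$ be a Hessenberg function on $[n]$. It restricts to the Hessenberg functions
\[
h_k(i)=\min\big(h(d_{k-1}+i),d_k\big)-d_{k-1}
\]
on $[\mu_k]$, where $d_0=0$. The group $\fS_\mu$ acts on $H_{h,\mu}=H_{h_1}\otimes\dots\otimes H_{h_r}$. We number the classes $x_i$ of the factors consecutively as $x_1,\dots,x_n$.

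\begin{thm}\label{thm:EulerImage}
Let $\varepsilon_{h,\mu}=\prod(x_j-x_i)$, where the product runs over the pairs $i<j\leq h(i)$ with $i$ and $j$ in different blocks. Then $L^J_{e,w_h}$ is induced by the graded $\fS_\mu$-module
\[
\varepsilon_{h,\mu}\cdot H_{h,\mu}\subseteq H_{h,\mu}.
\]
\end{thm}
\begin{proof}
Let $\Omega$ be the set of regular semisimple $g\in\Omega_h$ with $gE_{d_k}=E_{d_k}$ for all $k$, and let $W=\cY(\Omega)$. This is the full preimage of the set of pairs $(X,V_\bullet)$ with $X$ regular semisimple and $V_\bullet$ stable. Its image is dense in $\cY_{e,J}$.

Both $\Omega\subseteq\Omega_h$ are open in linear spaces. The quotient of these linear spaces has as coordinates the entries $g_{ji}$, for the pairs $(i,j)$ in the statement. So $W$ is smooth and irreducible, and its normal bundle has a filtration with quotients $\Hom(\cL_i,\cL_j)$. Its Euler class is therefore $\prod(x_j-x_i)$.

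The fibre over $(X,V_\bullet)$ is the product of the Hessenberg varieties of the functions $h_k$ and of the operators induced by $X$ on $V_k/V_{k-1}$, where $V_0=0$ and $V_r=\C^n$. The claim now follows from Lemma~\ref{lem:Euler} and Proposition~\ref{prop:monodromy}.
\end{proof}

\begin{ex}
Let $w=2341$ and $\mu=(1,3)$. The fibre is the permutohedral surface, and $\varepsilon_{h,\mu}$ is the first Chern class of its tautological line. The image is a trivial representation in each of the degrees $2$ and $4$. This agrees with the summand $(q+q^2)h_{(3,1)}$ found in the first example of \cite{AN}.
\end{ex}

\section{Permutation Action on the Permutohedral Fourfold}\label{sec:fourfold}
Let $P_m=\Perm(X)$ for a regular diagonal matrix $X$ of size $m$. It is the smooth projective toric variety of the Weyl chambers of $\fS_m$ \cite{DPS}. Its invariant prime divisors are
\[
D_I=\{F\in P_m\mid F_k=\langle e_i\mid i\in I\rangle\},\qquad \emptyset\neq I\subsetneq[m],\quad k=|I|.
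\]
Their classes $\tau_I$ span $H^2(P_m)$. On the moment graph they are given by
\begin{equation}\label{eqn:tau}
(\tau_I)_u=\begin{cases}t_{u(k+1)}-t_{u(k)}&\text{if }u([k])=I,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
It follows from \eqref{eqn:action} that $\sigma\cdot\tau_I=\tau_{\sigma(I)}$. Moreover, by \eqref{eqn:integral}, integrating $\tau_I\,a$ over $P_m$ amounts to integrating $a$ over $D_I\cong P_k\times P_{m-k}$.

From now on $m=5$. We consider the invariant class and the invariant symmetric form
\[
\varepsilon=-x_1x_5\in H^4(P_5),\qquad\langle a,b\rangle=\int\varepsilon\,a\,b\quad(a,b\in H^2(P_5)).
\]

\begin{lem}\label{lem:Gram}
If $|I|\in\{1,4\}$, then $\varepsilon\tau_I=0$ in $H^\bullet(P_5)$. If $|I|,|I'|\in\{2,3\}$, then
\[
\langle\tau_I,\tau_{I'}\rangle=\begin{cases}-2&\text{if }I=I',\\ 1&\text{if }I\subsetneq I'\text{ or }I'\subsetneq I,\\ 0&\text{otherwise.}\end{cases}
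\]
\end{lem}
\begin{proof}
By \eqref{eqn:tau} we have $x_1\tau_{\{i\}}=t_i\tau_{\{i\}}$ and $x_5\tau_{[5]\setminus\{i\}}=t_i\tau_{[5]\setminus\{i\}}$. Both vanish in ordinary cohomology, which gives the first claim.

For the second claim we need the integrals
\[
\int_{P_2}x_1=-1,\qquad\int_{P_2}x_2=1,\qquad\int_{P_2}x_1x_2=0,\qquad\int_{P_3}x_1x_3=-2 .
\]
The first three are immediate from \eqref{eqn:integral}. The last one is a constant, so we may evaluate it at $(t_1,t_2,t_3)=(0,1,2)$. Only the two permutations with $u(2)=1$ contribute, and each gives $-1$.

If $I$ and $I'$ are not nested, then $\tau_I$ and $\tau_{I'}$ have disjoint supports. If $I\subsetneq I'$, we integrate $\varepsilon$ over $P_2\times P_1\times P_2$ and obtain
\[
-\int_{P_2}x_1\cdot\int_{P_2}x_2=1 .
\]
Finally, let $I=I'$. For $|I|=2$ we integrate $-x_1x_5(x_3-x_2)$ over $P_2\times P_3$. For $|I|=3$ we integrate $-x_1x_5(x_4-x_3)$ over $P_3\times P_2$. In each case one of the two terms has the factor $\int_{P_2}x_1x_2=0$. The remaining terms are, respectively,
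\[
-\int_{P_2}x_1\cdot\int_{P_3}x_1x_3=-2\qquad\text{and}\qquad\int_{P_3}x_1x_3\cdot\int_{P_2}x_2=-2 .\qedhere
\]
\end{proof}

We write $S^\lambda$ for the Specht module of shape $\lambda$, and we fix $\gamma=(1\,2)(3\,4\,5)\in\fS_5$.

\begin{prop}\label{prop:image}
The $\fS_5$-module $\varepsilon H^\bullet(P_5)$ is concentrated in degrees $4$, $6$ and $8$. In degrees $4$ and $8$ it is the trivial representation, and in degree $6$ it is
\[
\rho=(S^{(5)})^{\oplus2}\oplus S^{(4,1)}\oplus(S^{(3,2)})^{\oplus2}.
\]
The trace of $\gamma$ on $\varepsilon H^\bullet(P_5)$ is $5$, and the trace of $\gamma^2$ is $3$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:Gram}, the form $\langle\,,\rangle$ is non-zero. Hence $\varepsilon\neq0$ and $\varepsilon H^4(P_5)=H^8(P_5)$. Both $\C\varepsilon$ and $H^8(P_5)$ are trivial representations.

By Poincar\'e duality, $\varepsilon H^2(P_5)$ is isomorphic to the quotient of $H^2(P_5)$ by the radical of the form. By Lemma~\ref{lem:Gram}, this quotient is spanned by the $\tau_I$ with $|I|\in\{2,3\}$. Let $Q$ be the permutation module on the two-element subsets of $[5]$, and identify each three-element subset with its complement. Then $\varepsilon H^2(P_5)$ is the quotient of $Q\oplus Q$ by the kernel of the Gram matrix
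\[
\begin{pmatrix}-2&\kappa\\ \kappa&-2\end{pmatrix},
\]
where $\kappa$ sends a pair to the sum of the three pairs disjoint from it.

We have $Q=S^{(5)}\oplus S^{(4,1)}\oplus S^{(3,2)}$, and $\kappa$ acts on each summand by a scalar. On $S^{(5)}$ this scalar is $3$. The summand $S^{(4,1)}$ consists of the functions $\{i,j\}\mapsto a_i+a_j$ with $\sum_ia_i=0$, and on these $\kappa$ acts by $-2$. Since $\kappa$ has trace zero, it acts on $S^{(3,2)}$ by $1$. The Gram matrix is singular on an isotypic component exactly when the scalar is $\pm2$. So its kernel is one copy of $S^{(4,1)}$, and the quotient is $\rho$.

In particular, the character of $\rho$ at $\sigma$ is
\[
2\cdot\#\{\text{two-element subsets fixed by }\sigma\}-\#\{\text{points fixed by }\sigma\}+1 .
\]
Both $\gamma$ and $\gamma^2$ fix exactly one two-element subset, namely $\{1,2\}$. They fix zero and two points, respectively. The character values are thus $3$ and $1$, and the two trivial representations add $2$ to each.
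\end{proof}

\begin{cor}\label{cor:seven}
Let $w=2345671$ and $\mu=(1,5,1)$. Then $L^J_{e,w}$ is induced by the graded $\fS_5$-module with Frobenius characteristic
\[
q^2h_5+q^3(h_5-h_{(4,1)}+2h_{(3,2)})+q^4h_5,
\]
and it is not of permutation type. In particular, Conjecture~\ref{conj:AN} is false.
\end{cor}
\begin{proof}
In Theorem~\ref{thm:EulerImage} we have $H_{h,\mu}=H^\bullet(P_5)$ and $\varepsilon_{h,\mu}=(x_2-x_1)(x_7-x_6)$. The classes $x_1$ and $x_7$ of the two blocks of size one vanish. After renumbering the middle block, the Euler class is $\varepsilon$. Proposition~\ref{prop:image} gives the characteristic. A loop which permutes the five eigenvalues by $\gamma$ violates Lemma~\ref{lem:trace}.
\end{proof}

\begin{rem}
For $m\leq4$, the module $x_1x_mH^\bullet(P_m)$ is spanned by $x_1x_m$ and by classes of top degree, so $\fS_m$ acts trivially on it. Five is therefore the least size for which this construction works.
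\end{rem}

\begin{rem}
The Gram matrix in Lemma~\ref{lem:Gram} is classical. It is the intersection matrix of the twenty $(-2)$-curves which come from the ten nodes and the ten lines of a Hessian quartic surface \cite{DolgachevKeum}. For fixed $X$, the map in Corollary~\ref{cor:seven} is toric. Without the group action, its multiplicities can also be obtained from \cite{dCMM}.
\end{rem}

\section{Counterexamples for General Parabolic Types}\label{sec:counter}
In this section we prove our main result.

\begin{thm}\label{thm:main}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a composition of $n$ with $r\geq2$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $\mu_k\geq5$ for some $k$ with $1<k<r$;
\item[(ii)] $\mu_1\geq6$ and $\mu_r\geq6$.
\end{enumerate}
Then there are $w\in\fS_n$ and $z$ such that $L^J_{z,w}$ is not of permutation type.
\end{thm}

In both cases we find the pair $(P_5,\varepsilon)$ in the fibres of $f$, and then apply the following criterion.

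\begin{prop}\label{prop:criterion}
Let $W\subseteq\cY_w$ be as in Lemma~\ref{lem:Euler}, with $c=2$, and let $S=\overline{f(W)}$. Let $M$ be an automorphism of a bundle of rank five on $W$, with distinct eigenvalues at every point. Assume the following:
\begin{enumerate}
\item[(C1)] Over a dense open subset $Z\subseteq S$, the operator $M$ is pulled back from $Z$. Moreover $f^{-1}(Z)\cong Z'\times_Z\Perm(M)$, where $Z'\to Z$ is a torsor under a finite group $\Gamma$.
\item[(C2)] The Euler class of the normal bundle of $W$ restricts to $\varepsilon$ on each component of each fibre over $Z$.
\item[(C3)] Some loop in $W$ permutes the eigenvalues of $M$ by $\gamma$.
\end{enumerate}
Then $L_S$ is not of permutation type.
\end{prop}
\begin{proof}
Shrink $Z$ so that it is smooth and Lemma~\ref{lem:Euler} applies. By (C1) and (C2), a stalk of $L_S$ is a direct sum of copies of $\varepsilon H^\bullet(P_5)$, indexed by a fibre of $Z'$.

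Since $W$ is smooth and irreducible, the loop in (C3) is homotopic to a loop in $f^{-1}(Z)$. Let $\delta$ be the image of the latter in $Z$. It has a closed lift to $Z'$. As $Z'$ is a torsor, $\delta$ fixes every point of the fibre of $Z'$. By Proposition~\ref{prop:monodromy}, it acts on each summand by $\gamma^{\pm1}$. Proposition~\ref{prop:image} now gives
\[
\tr(\delta\mid L_S)=5\,|\Gamma|>3\,|\Gamma|=\tr(\delta^2\mid L_S),
\]
and we conclude by Lemma~\ref{lem:trace}.
\end{proof}

For (C3) we fix a loop of polynomials of degree five with distinct non-zero roots, along which the roots are permuted by $\gamma$. Their companion matrices $M_t$ form a loop of invertible matrices with $M_tE_i\subseteq E_{i+1}$ for $i<5$.

\subsection{A Large Inner Block}
\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(i)}]
Put $p=d_{k-1}$ and $d=d_k-5$, so that $1\leq p\leq d$ and $d+5<n$. Define $h(i)=i+1$ for $p\leq i\leq d+5$, and $h(i)=i$ otherwise. Let $w=w_h$. Let $\Omega$ be the set of regular semisimple $g\in\Omega_h$ such that
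\[
g_{d+1,d}=g_{d+6,d+5}=0\qquad\text{and}\qquad g_{i+1,i}\neq0\ \text{ for }p\leq i<d .
\]
Then $W=\cY(\Omega)$ is smooth and irreducible, of codimension two in the smooth variety $\cY_w$. Its normal bundle is
\[
\Hom(\cL_d,\cL_{d+1})\oplus\Hom(\cL_{d+5},\cL_{d+6}).
\]

Let $(X,F)\in\cY_w$ have matrix $g$. The smallest $X$-stable subspace $A$ containing $V_{k-1}=F_p$ is $F_j$, where $j\geq p$ is the first index with $g_{j+1,j}=0$. Therefore $(X,F)$ lies in $W$ if and only if $X$ is regular semisimple, $\dim A=d$, and $V_k=F_{d+5}$ is stable. These conditions involve only $(X,V_\bullet)$, so $W=f^{-1}(f(W))$. Let $M$ be the operator induced by $X$ on $V_k/A$.

We now describe the fibre over $(X,V_\bullet)\in f(W)$. The subspaces $F_p,\dots,F_d$ are determined by $F_{i+1}=F_i+XF_i$. If $d>p$, then $F_{p-1}=F_p\cap XF_p$ is determined as well. The subspaces between $A$ and $V_k$ form an arbitrary point of $\Perm(M)$. All other subspaces are stable, and choosing them means ordering the eigenvalues of $X$ on certain subquotients determined by $(X,V_\bullet)$. These orderings form a torsor under a product of symmetric groups, which gives (C1).

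On a component of the fibre, $\cL_d$ and $\cL_{d+6}$ are trivial. The bundles $\cL_{d+1}$ and $\cL_{d+5}$ are the first and the last tautological line bundles of $\Perm(M)$. This gives (C2).

For (C3), keep the standard flag fixed and take block diagonal matrices in $\Omega$ with block $M_t$ in positions $d+1,\dots,d+5$. Choose the other blocks constant, with eigenvalues that avoid those of all $M_t$. Proposition~\ref{prop:criterion} completes the proof.
\end{proof}

\subsection{Two Large Outer Blocks}
A Grassmannian has no inner block. Here the role of $M$ is played by an operator built from $X^2$, and we have to leave the class of codominant permutations. For $s\geq0$, put $\nu=12+s$ and define, in one-line notation,
\[
w_s=[\,2,\ \ 7+s,\dots,11+s,\ \ 7,\dots,6+s,\ \ 3,4,5,6,\ \ \nu,\ \ 1\,]\in\fS_\nu .
\]
This permutation has length $31+10s$. Let $O$ be the set of $g\in\GL_\nu(\C)$ which satisfy:
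\begin{enumerate}
\item[(O1)] $gE_1\subseteq E_2$, and $gE_i\subseteq E_{5+s+i}$ for $2\leq i\leq6$;
\item[(O2)] $gE_{6+j}\subseteq gE_6+E_{6+j}$ for $1\leq j\leq s$;
\item[(O3)] $gE_{5+s+i}\subseteq gE_{6+s}+E_{i+1}$ for $2\leq i\leq5$;
\item[(O4)] $\dim(gE_6\cap E_{6+s})=\dim(E_6\cap gE_{6+s})=1$.
\end{enumerate}

\begin{lem}\label{lem:chart}
The set $O$ is the open subset of $\overline{Bw_sB}$ on which \textup{(O4)} holds. It is isomorphic to an open subset of an affine space, in such a way that $g_{2,1}$ and $g_{\nu,\nu-1}$ are two of the coordinates.
\end{lem}
\begin{proof}
Assume (O1). Both intersections in (O4) then contain $gE_1$, so (O4) is an open condition. The first intersection is a line if and only if the block $C$ of $g$ in rows $7+s,\dots,11+s$ and columns $2,\dots,6$ is invertible.

In this case let $g'$ be the Schur complement of $C$ in $g$, keeping the labels of the remaining rows and columns. It is the matrix of the map
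\[
\C^\nu/\langle e_2,\dots,e_6\rangle\longrightarrow\C^\nu/g\langle e_2,\dots,e_6\rangle
\]
induced by $g$. Since $gE_1\subseteq E_2$, condition (O2) says that column $6+j$ of $g'$ vanishes in the rows with label greater than $6+j$. Given this, the second intersection in (O4) is a line if and only if the block $C'$ of $g'$ in rows and columns $7,\dots,6+s$ is invertible.

Let $g''$ be the Schur complement of $C'$ in $g'$. It is a $7\times7$ matrix, with rows coming from $1,\dots,6,\nu$ and columns coming from $1,7+s,\dots,\nu$. If we number these by $1,\dots,7$, then (O3) says that $g''_{ij}=0$ for $2\leq j\leq5$ and $i>j+1$.

A matrix with an invertible block is determined by the Schur complement together with the rows and columns through that block. Hence the following entries are coordinates on the open set where $C$ and $C'$ are invertible:
\begin{itemize}
\item the entries of $g$ in the rows and columns of $C$;
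\item the entries of $g'$ in the rows and columns of $C'$;
\item the entries of $g''$.
\end{itemize}
Under (O1) and (O2), the first column of $g$ vanishes in the rows of $C$ and $C'$, and the last row of $g$ vanishes in their columns. So this column and this row are unchanged in $g'$ and $g''$. It follows that $O$ is cut out by the vanishing of
\[
(10+s)+15+\frac{s(s+1)}2+10
\]
of the coordinates. Here the first two summands come from (O1), and the others from (O2) and (O3). Moreover, $g_{2,1}=g''_{2,1}$ and $g_{\nu,\nu-1}=g''_{7,6}$ on $O$, and both are among the remaining coordinates.

In particular, $O$ is irreducible. It is stable under $B\times B$ and contains $w_s$. Its codimension equals $\binom\nu2-(31+10s)$, which is the codimension of $Bw_sB$. Therefore $\overline O=\overline{Bw_sB}$.

Finally, let $g\in\overline O$ satisfy (O4). The closed condition (O1) holds, so $C$ is invertible. Then (O2) holds by continuity, so $C'$ is invertible. Then (O3) holds by continuity, and $g\in O$.
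\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case \textup{(ii)}]
Put $s=n-\mu_1-\mu_r$ and $p=\mu_1-6$. Let $w$ act as $w_s$ on $p+1,\dots,p+\nu$ and as the identity elsewhere. A pair $(X,F)$ lies in $\cY_w$ if and only if $F_i$ is stable for $i\leq p$ and for $i\geq p+\nu$, and the matrix $g$ induced on $F_{p+\nu}/F_p$ lies in $\overline{Bw_sB}$. We abbreviate
\[
V=V_1=F_{p+6},\qquad V'=V_{r-1}=F_{p+6+s},\qquad A=XV\cap V',\qquad A'=XV+V'.
\]

We first define $W$. Consider the following conditions on $(X,V_\bullet)$:
\begin{equation}\label{eqn:stratum}
\dim A=\dim(V\cap XV')=p+1,\qquad XA=A,\qquad XA'=A'.
\end{equation}
Let $(X,F)\in\cY_w$. The stable subspace $F_p$ lies in both intersections. So the first condition is equivalent to (O4), and by Lemma~\ref{lem:chart} it is equivalent to $g\in O$. If it holds, then
\[
A=V\cap XV'=XF_{p+1},\qquad A'=F_{p+\nu-1},\qquad XF_{p+\nu-2}\subseteq F_{p+\nu-1}.
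\]
The other two conditions in \eqref{eqn:stratum} then read $g_{2,1}=0$ and $g_{\nu,\nu-1}=0$.

When \eqref{eqn:stratum} holds, the inclusions induce isomorphisms $V'/V\cong A'/(V+XV)$ and $V/A\cong A'/XV'$. This allows us to define automorphisms
\begin{align*}
N:V'/V&\to A'/(V+XV)\cong V'/V, & v&\mapsto Xv,\\
M:V/A&\to A'/XV'\cong V/A, & v&\mapsto X^2v .
\end{align*}
Note that $\dim V/A=5$. Let $W\subseteq\cY_w$ be the locus where \eqref{eqn:stratum} holds and where each of the operators $M$, $N$, $X|_A$ and $X|_{\C^n/A'}$ has distinct eigenvalues. These conditions involve only $(X,V_\bullet)$, so $W=f^{-1}(f(W))$.

The loop constructed below shows that $W$ is not empty. By Lemma~\ref{lem:chart}, $W$ is smooth and irreducible, and it has codimension two in the smooth locus of $\cY_w$. Its normal bundle is
\[
\Hom(\cL_{p+1},\cL_{p+2})\oplus\Hom(\cL_{p+\nu-1},\cL_{p+\nu}).
\]

Next we describe the fibre over $(X,V_\bullet)\in f(W)$. We have $F_{p+1}=A$ and $F_{p+\nu-1}=A'$, and the flags induced on $A$ and on $\C^n/A'$ are stable under $X$. Condition (O2) says that the flag induced on $V'/V$, which refines the one given by $V_\bullet$, is stable under $N$. These three choices are orderings of eigenvalues, and they form a torsor under a product of symmetric groups.

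By (O1) and (O4), the subspaces between $V'$ and $A'$ are determined by those between $A$ and $V$:
\[
F_{p+5+s+i}=V'+XF_{p+i}\qquad(1\leq i\leq6).
\]
Condition (O3) then becomes $X^2F_{p+i}\subseteq XV'+F_{p+i+1}$, that is,
\[
M(F_{p+i}/A)\subseteq F_{p+i+1}/A\qquad(2\leq i\leq5).
\]
Thus the flag induced on $V/A$ is an arbitrary point of $\Perm(M)$, which gives (C1).

On a component of the fibre, $\cL_{p+1}$ and $\cL_{p+\nu}$ are trivial, and $\cL_{p+2}$ is the first tautological line bundle of $\Perm(M)$. The operator $X$ identifies the last one, $\cL_{p+6}$, with $\cL_{p+\nu-1}$. This gives (C2).

For (C3), keep the standard flag fixed. Identify $\langle e_{p+2},\dots,e_{p+6}\rangle$ with $\C^5$, so that $M_t$ acts on it, and define
\[
X_te_{p+1+j}=e_{p+6+s+j},\qquad X_te_{p+6+s+j}=M_te_{p+1+j}\qquad(1\leq j\leq5).
\]
Let $X_t$ multiply the remaining basis vectors by distinct non-zero constants. This is a loop in $W$, and its operator $M$ is $M_t$. Proposition~\ref{prop:criterion} completes the proof.
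\end{proof}

\begin{ex}
For $\mu=(6,6)$ the partial flag variety is $\Gr(6,12)$, and
\[
w=[2,7,8,9,10,11,3,4,5,6,12,1].
\]
The support $S$ is the closure of the set of pairs $(X,V)$ for which $V\cap XV$ is a stable line and $V+XV$ is a stable hyperplane. The local system $L_S$ is induced by the $\fS_5$-module of Corollary~\ref{cor:seven}, where $\fS_5$ now permutes the eigenvalues of $M$.
\end{ex}

\begin{rem}
The two factors of $\varepsilon=-x_1x_5$ come from the two ends of the flag in a five-dimensional subquotient. For $\mu=(1,\dots,1,k)$ the large block has a neighbour on one side only, and our construction does not apply. It would be interesting to know whether Conjecture~\ref{conj:AN} holds for these types.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AN} A.~Abreu and A.~Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, arXiv:2212.13497.

\bibitem{ANupdate} A.~Abreu and A.~Nigro, \emph{An update on Haiman's conjectures}, arXiv:2206.00073.

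\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{BrosnanChow} P.~Brosnan and T.~Y.~Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).

\bibitem{dCM} M.~A.~de~Cataldo and L.~Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{dCMM} M.~A.~de~Cataldo, L.~Migliorini and M.~Musta\c{t}\u{a}, \emph{The combinatorics and topology of proper toric maps}, J. Reine Angew. Math. 744 (2018).

\bibitem{DPS} F.~De~Mari, C.~Procesi and M.~A.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992).

\bibitem{DolgachevKeum} I.~Dolgachev and J.~Keum, \emph{Birational automorphisms of quartic Hessian surfaces}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).

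\bibitem{Haiman} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. 6 (1993).

\bibitem{Hikita} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).

\bibitem{LP} M.~Lanini and A.~P\"utz, \emph{Permutation actions on quiver Grassmannians for the equioriented cycle via GKM-theory}, arXiv preprint (2021).

\bibitem{Lusztig1986} G.~Lusztig, \emph{Character sheaves V}, Adv. Math. 61 (1986).

\bibitem{Lusztig2004} G.~Lusztig, \emph{Parabolic character sheaves I}, Moscow Math. J. 4 (2004).

\bibitem{McNultyHook} K.~McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem{McNultyTen} K.~McNulty, \emph{Haiman's conjecture for $n\leq10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

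\bibitem{OpenAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint (2026), github.com/openai/math.

\bibitem{Tymoczko} J.~Tymoczko, \emph{Permutation actions on equivariant cohomology of flag varieties}, in: Toric topology, Contemp. Math. 460 (2008).
\end{thebibliography}

\end{document}
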